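\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\allowdisplaybreaks
\begin{document}

\title{Diophantine quintuples in finite fields and modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N^{(m)}(q)$ be the number of sets of $m$ nonzero elements of $\F$ in which $xy+1$ is a square for all $x\ne y$. Dujella and Kazalicki evaluated $N^{(4)}(p)$ by means of modular forms. We evaluate $N^{(5)}(q)$ for every odd prime power $q$. The formula involves ten newforms, three of them through their symmetric squares.

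We also prove that quintuples are the last case of this kind. For no $m\ge6$ is $N^{(m)}(p)$ given, on residue classes of primes, by polynomials in $p$ and in Fourier coefficients of elliptic modular forms.
\end{abstract}

\maketitle

\section{Introduction}

A set of $m$ nonzero elements of a commutative ring is a Diophantine $m$-tuple if $xy+1$ is a square whenever $x\ne y$ belong to the set. Fermat's set $\{1,3,8,120\}$ is an example. There is no quintuple of positive integers \cite{HTZ}, while $\Q$ contains infinitely many sextuples \cite{DKMS}.

Let $q$ be an odd prime power, and let $N^{(m)}(q)$ count the Diophantine $m$-tuples in $\F$, with $0$ regarded as a square. Dujella and Kazalicki \cite{DK} computed $N^{(m)}(p)$ for primes $p$ and $m\le4$. Their main theorem says that $1536N^{(4)}(p)$ is the sum of $e-6d+24b-24c$ and an explicit quartic in $p$ depending on $p\bmod 8$. Here $a,b,c,d,e$ are the $p$-th coefficients of
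\begin{gather*}
f_1=\eta^2(4\tau)\eta^2(8\tau),\qquad f_2=\eta^2(\tau)\eta(2\tau)\eta(4\tau)\eta^2(8\tau),\qquad f_3=\eta^6(4\tau),\\
f_4=\eta^4(2\tau)\eta^4(4\tau),\qquad f_5=\eta^4(\tau)\eta^2(2\tau)\eta^4(4\tau).
\end{gather*}
Further exact formulas for pairs and triples are in \cite{MR,KN}. For $m\ge5$ we know only of asymptotic results. The error term in $m!\,2^{\binom m2}N^{(m)}(q)\sim q^m$ was reduced to $O(q^{m-1/2})$ by Mani and Rubinstein-Salzedo \cite{MR}, and to $O(q^{m-1})$ by Shparlinski \cite{Sh}.

Our first theorem counts quintuples exactly. It needs five more newforms, which we list with their labels in \cite{LMFDB}. Expressions for $f_6$ and $f_8$ by eta quotients are in \cite{AGLT}, and $f_9=\eta^{12}(2\tau)$.
\[
\begin{array}{c|c|c|l}
&\text{label}&\text{space}&\text{coefficients at }3,5,7\\ \hline
f_6&\text{32.3.c.a}&S_3(\Gamma_0(32),(\frac{-4}{\bullet}))&\text{squares }-16,\ 4,\ -64\\
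f_7&\text{64.3.d.a}&S_3(\Gamma_0(64),(\frac{-2}{\bullet}))&\text{squares }12,\ -48,\ -64\\
f_8&\text{32.4.a.a}&S_4(\Gamma_0(32))&-8,\ -10,\ -16\\
f_9&\text{4.6.a.a}&S_6(\Gamma_0(4))&-12,\ 54,\ -88\\
f_{10}&\text{8.6.a.a}&S_6(\Gamma_0(8))&20,\ -74,\ -24
\end{array}
\]
We write $a,b,c,d,e,a_6,\dots,a_{10}$ for the traces of $\mathrm{Frob}_q$ on the Galois representations of $f_1,\dots,f_{10}$. For prime $q$ these are the $q$-th coefficients. Let $\chi$ be the quadratic character of $\F$, and put $\ep=\chi(-1)$.

\begin{theorem}\label{thm:main}
Let $q$ be an odd prime power, and put
\begin{align*}
r(q)={}&480(q+2)a+(240q-3920+80\ep)b+(4640-200q)c+(960+45\ep-60q)d\\
&+(6q-76)e+480a_8-10a_9-15\ep a_{10}-80b^2+120a_6^2-80\ep a_7^2 .
\end{align*}
Then
\[
122880\,N^{(5)}(q)=q^5-54q^4+r(q)+
\begin{cases}
1175q^3-12220q^2+51412q-47374,&q\equiv1\pmod 8,\\
1225q^3-14500q^2+85274q-153186,&q\equiv3\pmod 8,\\
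1175q^3-13020q^2+60372q-63374,&q\equiv5\pmod 8,\\
1225q^3-14020q^2+77274q-153186,&q\equiv7\pmod 8.
\end{cases}
\]
\end{theorem}

The formula gives $N^{(5)}(q)=0$ for $q\le19$, and $N^{(5)}(23)=2$. By Deligne's bound it also gives $122880N^{(5)}(q)=q^5-54q^4+O(q^3)$.

One would like such a formula for every $m$. Our second theorem shows that no further one exists.

\begin{theorem}\label{thm:no}
For $m\ge2$ the following are equivalent.
\begin{itemize}
\item[a)] There are newforms $g_1,\dots,g_k$ of arbitrary integral weights, levels and characters, a modulus $M$, and complex polynomials $\Phi_j$, $j\in(\Z/M\Z)^\times$, such that for all large primes $p$
\[N^{(m)}(p)=\Phi_{p\bmod M}\bigl(p,a_p(g_1),\dots,a_p(g_k)\bigr).\]
\item[b)] $m\le5$.
\end{itemize}
\end{theorem}

As in \cite{DK,MR,Sh}, we expand the count into character sums indexed by graphs. Section \ref{sec:cor} accounts exactly for repeated elements and for pairs with $xy=-1$. Section \ref{sec:rep} evaluates the sums that are not elementary, by showing that the Galois representations behind them are determined by their traces at $3$, $5$ and $7$. Theorem \ref{thm:main} is proved in Section \ref{sec:count}. There and in Section \ref{sec:rep} we borrow from \cite{DK} the idea of fibering quadruples over their product. Theorem \ref{thm:no} is proved in Section \ref{sec:six}. All numerical traces of our sums come from direct evaluation over fields with at most $27$ elements.

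\section{Correspondence}\label{sec:cor}

Put $X=\F^\times$, let $Q$ be its subgroup of squares, and write
\[
n=\tfrac{q-1}2,\qquad \theta=\chi(2),\qquad \kappa=\tfrac{1+\ep}2,\qquad \phi(t)=\chi(1+t),\qquad \psi(t)=\chi(1-t).
\]
The indicator function of a point $x$ is $\delta_x$. A \emph{dual pair} is a two-element set $\{x,-1/x\}$. Its \emph{sign} is $\phi(x^2)=\pm1$.

Define power series $\nu_0=T$ and $\nu_2=\log(1+T)$, and define $\nu_1$ by $\sum_{k\ge1}2^{-\binom k2}\nu_1^k/k!=T$. Thus
\[
\nu_1=T-\tfrac14T^2+\tfrac5{48}T^3-\tfrac{27}{512}T^4+\tfrac{1213}{40960}T^5+\cdots.
\]
Given a finite set $Y$, a weight $\omega$ on $Y$ and a symmetric kernel $W:Y^2\to\{0,1,2\}$, put $w(y)=W(y,y)$ and
\[
Z(Y)=\sum_{k\ge0}\frac1{k!}\sum_{y_1,\dots,y_k\in Y}\ \prod_i\omega(y_i)\nu_{w(y_i)}\prod_{i<j}\frac{W(y_i,y_j)}2 .
\]
For $Y\subset X$ we take $\omega=1$ and $W(x,y)=1+\phi(xy)$, unless we say otherwise.

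Group the terms by the set $\{y_1,\dots,y_k\}$. Only Diophantine sets contribute. By the choice of the $\nu_i$, an element lying in no dual pair of the set contributes a factor $T$. A dual pair of sign $-1$ contributes $T^2/2$, and one of sign $1$ contributes $\sum_{j,k\ge1}2^{-jk}\nu_2^{j+k}/(j!\,k!)$. These two factors are $T^2-\rho_s$, where
\[
\rho_{-1}=\tfrac12T^2,\qquad \rho_1=\tfrac12T^2+\tfrac14T^3-\tfrac9{64}T^4+\tfrac{11}{128}T^5+\cdots .
\]
Consequently
\begin{equation}\label{eq:gen}
\sum_mN^{(m)}(q)T^m\equiv Z(X)+\sum_P\rho_{s(P)}Z(Y_P)+\sum_{\{P,P'\}}\rho_{s(P)}\rho_{s(P')}(1+\mu T)\pmod{T^6}.
\end{equation}
Here $P$ runs over the dual pairs, $s(P)$ is the sign, and $Y_P$ is the set of elements extending $P$ to a triple. The last sum is over the quadruples $P\cup P'$, and $\mu$ counts their extensions to quintuples.

\begin{lemma}\label{lem:cor}
Let $P=\{x,-1/x\}$, $y=x^2$ and $s=\phi(y)$. The map $v\mapsto u=x(x-v)/(1+xv)$ is a bijection from $Y_P$ to $\{u\in Q\setminus\{y\}:\phi(u)=s\}$. It transforms $W$ into $1+s\phi(uu'/y)$.
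\end{lemma}
\begin{proof}
The map sends $X\setminus P$ bijectively to $X\setminus\{y,-1\}$, and
\[
1+u=\frac{1+y}{1+xv},\qquad 1-\frac vx=\frac{u(1+xv)}y,\qquad 1+\frac{uu'}y=\frac{(1+y)(1+vv')}{(1+xv)(1+xv')}.\qedhere
\]
\end{proof}

So the sum over $P$ in \eqref{eq:gen} becomes a sum over $y\in Q\setminus\{-1\}$. Put $A=1+s\phi$. Let $Z_y=\sum z_iT^i$ be the series $Z$ for the whole set $Q$, with $\omega=A/2$ and $W(u,v)=A(uv/y)$. Separating the points $u=y$ and $u=-1$ gives
\begin{equation}\label{eq:Zy}
Z_y=(1+T)Z(Y_P)+\kappa\,Z(\mc N)\sum_{k\ge1}\frac{(\nu_2/2)^k}{k!}(1+T)^{2^{-k}},
\end{equation}
where $\mc N=\{u\in Q:\phi(u)=\phi(-u/y)=s\}$ carries the same kernel. The last sum is $\frac12T+\frac18T^2-\frac3{32}T^3+\cdots$.

By Lemma \ref{lem:cor}, a second dual pair has the form $\{u_1,-y/u_1\}\subset Q$, so it requires $\ep=1$. Assume this. For $s=\pm1$ and $z\in Q\setminus\{1\}$ put
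\[
\mc N_s(z)=\{u\in Q:\psi(u)=\psi(u/z)=s\},\qquad W(u,v)=1+s\psi(uv/z),\qquad j=s\psi(z).
\]
The map $u\mapsto-u$ identifies the set $\mc N$ of \eqref{eq:Zy} with $\mc N_s(-y)$, for which $j=1$.

Given a second pair, put $z=-u_1^2/y$ and $o=-u_1$. This matches the pairs $(y,u_1)$ with the triples $(s,z,o)$ such that $o\in\mc N_s(z)$ and $w(o)=2$. Summing over these triples gives four times the last sum in \eqref{eq:gen}. The two signs are $s$ and $j$, and the map $u\mapsto-uu_1/y$ shows that
\[\mu=\#\{u\in\mc N_s(z)\setminus\{o\}:W(o,u)=2\}.\]

Now take the coefficient of $T^5$ in \eqref{eq:gen}, using \eqref{eq:Zy} and the symmetry between $s$ and $j$. We get
\begin{equation}\label{eq:four}
122880N^{(5)}(q)=N_0+N_1+\kappa(N_2+N_3),
\end{equation}
where
\begin{align*}
N_0&=122880\,[T^5]Z(X),\\
N_1&=\sum_{y\in Q\setminus\{-1\}}\bigl(61440z_3+15360(s-3)z_2+960(39-25s)z_1+480(61s-67)\bigr),\\
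N_2&=-\sum_{(s,z):\,j=1}\Bigl(7680\Bigl(\sum_{\mc N\times\mc N}W-\sum_{\mc N}w+(s-2)\#\mc N\Bigr)+480(15-21s)\Bigr),\\
N_3&=7680\sum_{(s,z,o)}\bigl(\mu+\tfrac{1+j}2\bigr).
\end{align*}

\section{Character sums and $\ell$-adic representations}\label{sec:rep}

\subsection{Known sums}
In this section a sum without a stated range is over $X$. Put
\[
F(t)=\sum_{x\in\F}\chi\bigl(x(x+1)(x+t)\bigr),\qquad G(t)=\sum_sF(s)\psi(t/s),\qquad R(t)=q\delta_1(t)-1-\chi(t).
\]
For $t,u,v\in X$, elementary substitutions give $F(t)=\sum_x\phi(x)\phi(t/x)$ and
\begin{gather}
\sum_x\phi(ux)\phi(vx)=R(v/u),\qquad \sum_x\chi(x)\phi(ux)\phi(vx)=\chi(u)F(v/u),\label{eq:el}\\
\sum_sF(s)\phi(s/t)=q\phi(t)+1+\chi(t),\qquad \sum\psi G=-\ep q-2,\qquad G(1/t)=\chi(-t)G(t),\notag\\
F(1/t)=\chi(t)F(t),\qquad F(1-t)=\ep F(t),\qquad F(t^2)=\chi(t)F\bigl((1+t)^2/4t\bigr).\label{eq:sym}
\end{gather}
We also use the following evaluations:
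\begin{gather*}
F(1)=-\ep,\quad F(-1)=-a,\quad \sum_x\chi(x^3+x)=-\theta a,\quad G(1)=c,\quad G(-1)=\theta b+\ep q,\\
\sum F=\sum\chi F=1,\qquad \sum F^2=q^2-2q-2,\qquad \sum\chi F^2=-d-q,\\
\sum F^3=e+4\kappa q+1,\qquad \sum F^4=2q^3-4q^2-9q-2-a_9 .
\end{gather*}
For $G(\pm1)$ see \cite{O}, and for the last three sums see \cite{AO}, \cite[Section 5]{DK} and \cite{A} respectively. The others are classical. Identities stated in these sources for primes hold for prime powers by Chebotarev's theorem, since both sides are traces on virtual representations unramified outside $2$.

Complex multiplication gives $\ep\theta b=b$, $a^2=c+2\kappa q$ and $a^4=e+4qc+6\kappa q^2$. It also gives $a=c=e=0$ when $\ep=-1$. We put
\[
U_1=b^2-\ep\theta q^2,\qquad U_2=\ep a_7^2-\theta q^2,\qquad U_3=a_6^2-\ep q^2 .
\]
These are the traces on $\Sym^2f_2$, $\ep\otimes\Sym^2f_7$ and $\Sym^2f_6$.

\subsection{Recognizing representations}
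The next lemma is a criterion of Faltings--Serre type. The fact that the primes $3$ and $5$ control two-dimensional representations unramified outside $2$ is familiar from \cite[Section 5]{C} and \cite{NS}. We also need an orthogonal version.

\begin{lemma}\label{lem:rigid}
Let $V$ be a $2$-adic representation of $G_\Q$ unramified outside $2$.
\begin{itemize}
\item[a)] Let $\rho$ be the representation of $f_4$, $f_8$ or $\ep\otimes f_{10}$. If $\dim V=2$, $\det V=\det\rho$, and the traces of $V$ and $\rho$ agree at $3$ and $5$, then $V\cong\rho$.
\item[b)] Suppose that $\dim V=3$, that $V(2)$ is orthogonal, and that $\tr(\mathrm{Frob}_q|V)=U_i$ for $q=3,5,7$. Then this equality holds for all $q$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $r:G_\Q\to\mathrm{PGL}_2(\overline\Q_2)$ be unramified outside $2$. Put $\xi=\tr^2r/\det r$ and $\xi_p=\xi(\mathrm{Frob}_p)$, and let $v$ be the $2$-adic valuation. By Tate's theorem \cite{T} the reduction of $r$ is unipotent. So $v(\xi)>0$, and $r$ factors through the Galois group of the maximal pro-$2$ extension unramified outside $2$. The Frattini quotient of this group is $\mathrm{Gal}(\Q(\zeta_8)/\Q)$. Hence the group is generated by $g=\mathrm{Frob}_3$ and a complex conjugation $\iota$. In the Frattini quotient, $\mathrm{Frob}_5=g\iota$ and $\mathrm{Frob}_7=\iota$.

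Suppose $r(\iota)\ne1$. Lift $r(g),r(\iota)$ to $B,C\in\mathrm{SL}_2$, so that $\tr C=0$, and put $x=\tr B$, $y=\tr BC$. The trace of a word in $B,C$ is a universal polynomial in $\Z[x,y]$. Changing the signs of the lifts shows that it equals $y\,u(x^2,y^2)$ for a word in the class $g\iota$, and $xy\,u'(x^2,y^2)$ for a word in the class $\iota$.

When $x=0$, the matrix $C$ inverts $BC$, so a word of the first kind is $\pm(BC)^k$ with $k$ odd. Thus $u(0,0)$ is odd, and for fixed $x$ the map $y^2\mapsto y^2u^2$ is an isometry of the open unit disc. Approximating $\mathrm{Frob}_5$ by words, we see that $\xi_3,\xi_5$ determine $x^2,y^2$, and therefore the whole function $\xi$.

In a) it follows that $V$ is a quadratic twist of $\rho$. The twist is trivial, since the traces at $3$ and $5$ are nonzero.

For $f_2,f_7,f_6$ the valuations of $(\xi_3,\xi_5,\xi_7)$ are $(2,\infty,\infty)$, $(2,4,6)$ and $(4,2,6)$. The last case shows that $u'(0,0)$ is odd for words close to $\mathrm{Frob}_7$. Hence
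\begin{equation}\label{eq:val}
v(\xi_7)=v(\xi_3)+v(\xi_5)\qquad\text{whenever }r(\iota)\ne1.
\end{equation}
In b), write $V(2)$ as a quadratic twist of $\mathrm{Ad}\,r$. For $p=3,5,7$, the number $\xi_p$ is either the corresponding number $\xi_p'$ of the modular form, or $2-\xi'_p$. The second case occurs when the two quadratic characters differ at $p$, so it occurs for none or for two of these primes.

If $r(\iota)=1$, then $r(\mathrm{Frob}_3)$ and $r(\mathrm{Frob}_5)$ are odd powers of each other. This gives $v(\xi_3)=v(\xi_5)$ and $v(2-\xi_3)=v(2-\xi_5)$, which the list of valuations rules out. So \eqref{eq:val} applies. Since $v(2-\xi_p')=1$, it forces $\xi_p=\xi_p'$ at all three primes, and b) follows.
\end{proof}

\subsection{Sheaves on the line}\label{sec:sheaves}
Our sheaves are lisse on open subsets of $\PP^1$ over $\Z[1/2\ell]$, and they are tame and pure. Put $H(\mc V)=H^1(\PP^1_{\overline\Q},j_*\mc V)$. Suppose that $\mc V$ has weight $k$ and no geometric invariants. We use the following standard facts \cite{D2}.
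\begin{itemize}
\item $H(\mc V)$ is unramified outside $2\ell$ and pure of weight $k+1$. It is orthogonal if $\mc V$ is symplectic, and symplectic if $\mc V$ is orthogonal.
\item Its dimension is $-2\operatorname{rank}\mc V+\sum_x\dim(\mc V/\mc V^{I_x})$. Its trace is minus the sum of the traces on the stalks $\mc V^{I_x}$, $x\in\PP^1(\F)$.
\item A unipotent Jordan block $J_i$ of size $i$ has invariants of weight $k+1-i$.
\end{itemize}

For a sheaf on $\PP^1\setminus\{0,1,\infty\}$, let $\mc V^\sharp$ have stalk $H(\mc V(s)\otimes\psi(t/s))$ at $t$. This is Katz's middle convolution of $\chi\otimes\mc V$ with $\chi$. It preserves irreducibility, and its local monodromy is given by \cite[Chapter 6]{K}. We list local monodromies in the order $0,1,\infty$. The sheaves $\mc F=\psi^\sharp$ and $\mc G=\mc F^\sharp$ have traces $-F$ and $G$, and types
\[
\mc F:\ (J_2;\ J_2;\ -J_2),\qquad \mc G:\ (J_3;\ -1,1,1;\ -J_3).
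\]
Both have trace $1$ at $t=0$. Since $H(\psi\mc G)=0$, the trace of $\psi\mc G$ at $t=1$ is $\ep q$.

\begin{proposition}\label{prop:sums}
We have
\begin{align*}
\sum\psi F^2G&=-\ep a_{10}-(2+\ep)q^2-(4+\ep)q-2,&\sum\psi FG&=U_3+2q+1,\\
\sum_tF(t)F(t^2)&=-a_8-2q-1,&\sum_t\psi(t)G(t^2)&=-d-\ep\theta q-1.
\end{align*}
\end{proposition}
\begin{proof}
The local types give the dimensions and stalk traces below. Direct summation then gives the last column.
\[
\begin{array}{l|c|c|l}
\mc V&\dim H(\mc V)&\text{traces at }t=0,1,\infty&\text{traces on }H(\mc V),\ q=3,5\,(,7)\\ \hline
\psi\mc G\otimes\Sym^2\mc F&2&1+q+q^2,\ \ep q,\ 1+q+q^2&-20,\ -74\\
\psi\mc G\otimes\mc F&3&1+q,\ q,\ 0&-7,\ -21,\ -15\\
\mc F(t)\otimes\mc F(t^2)&2&1+q,\ 1+q,\ 0&-8,\ -10\\
\psi(t)\mc G(t^2)&2&1,\ \ep\theta q,\ 0&-4,\ -2
\end{array}
\]
By Lemma \ref{lem:rigid}, the traces on $H(\mc V)$ are $\ep a_{10}$, $U_3$, $a_8$ and $d$. The trace formula gives the four identities.
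\end{proof}

\subsection{A family of threefolds}
For $y\in X$ put
\[
I(y)=\sum_{u_1,u_2,u_3\in\F}\ \prod_i\phi(u_i)\prod_{i<j}\phi(u_iu_j/y),
\]
and let $I^\times(y)$ be the same sum over $X^3$. Then $I=I^\times+3q\phi+3\chi+1$. Replacing $y$ by the variable $t=u_1u_2u_3/y$ gives
\begin{equation}\label{eq:K4}
\sum I^\times=\sum F^3,\qquad \sum\chi I^\times=\sum\chi R^3=q^3-6q^2+8q+4 .
\end{equation}

The substitution $z_i=(1-u_i)/(1+u_i)$ gives $I(-1)=\sum_{z\in\F^3}\prod\phi(z_i)\prod\chi(z_i+z_j)$. Making this homogeneous, and pairing each factor with the complementary one, we get
\begin{equation}\label{eq:iso}
(q-1)\bigl(I(-1)+G(-1)\bigr)=\sum_{z\in\F^4}\prod_{i<j}\chi(z_i+z_j)=\sum_{t\in\F}\Bigl(\sum_u\chi(u(t-u))\Bigr)^3=\ep q(q-1)(q-2).
\end{equation}
So $I(-1)=\ep(q^2-3q)-\theta b$.

\begin{proposition}\label{prop:I}
We have $\sum(1+\chi)\phi I^\times=U_1+U_2-5q^2+(17+3\ep)q+9$.
\end{proposition}
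\begin{proof}
Let $y\ne0,-1$. The summand of $I(y)$ defines a rank one local system on the affine complement of a divisor in $(\PP^1)^3$. Its monodromy about every component is $-1$. The divisor has normal crossings except at the six permutations of $(-1,-1,y)$ and $(\infty,\infty,0)$, where four components meet.

The local cohomology at such a point is $H^*(\mathbb G_m)$ tensored with the one-dimensional cohomology of $\PP^2$ minus four general lines. The transposition fixing the point acts trivially on it, because its Lefschetz number on that surface is $1$. Hence $H^*_c$ and $H^*$ have the same sign component under $S_3$. This component therefore lies in degree $3$, and it is pure of weight $3$ and symplectic. The fixed loci of elements of order $1,2,3$ have Euler characteristics $-8,4,-2$, so its dimension is $4$. We obtain a sheaf $\mc M$ on $y\ne0,-1,\infty$. Call its trace $M(y)$.

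In terms of the elementary symmetric functions $e_i$ of the $u_i$, the summand is
\[\chi\bigl(y(1+e_1+e_2+e_3)(y^3+y^2e_2+ye_1e_3+e_3^2)\bigr).\]
Its sum over all monic cubics is $\chi(y)(q^2-q)$, as one sees by summing first over $e_2$. Its sum over monic cubics with a marked root is $\chi(y)(q^2-3q)$, by summing first over the middle coefficient of the quadratic factor. Separating the isotypic components, we find
\[M(y)=\chi(y)(q^2-5q)-I(y).\]
With \eqref{eq:K4} and the value of $I(-1)$, this gives
\begin{equation}\label{eq:M}
-\sum_{y\ne0,-1}M(y)=e+\theta b,\qquad -\sum_{y\ne0,-1}\chi(y)M(y)=1+q+b.
\end{equation}

At $y=-t$, for small $t>0$, one period of $\chi\mc M$ is the integral of $\prod(1-u_i)^{-1/2}\prod(u_iu_j-t)^{-1/2}$ over the region $0<u_i<1$, $u_iu_j>t$. In logarithmic coordinates this region is a bipyramid $\{l_1,\dots,l_6>0\}$ dilated by $\log(1/t)$, and the integrand is $\prod(1-\exp(-l_i))^{-1/2}$. So the period has order $\log^3(1/t)$, and $\chi\mc M$ has monodromy $J_4$ at $0$.

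The terms of weight less than $4$ in \eqref{eq:M} are the traces on the inertia invariants at $0,-1,\infty$. For $\chi\mc M$, the term $1$ belongs to $y=0$. The irreducible term $b$ comes from two blocks $J_2$, which fill a whole fiber. So the term $q$ belongs to the third point. That point is not $-1$, since $\mc M$ would then have a one-dimensional space of invariants too. Thus $b$ belongs to $-1$ and $q$ belongs to $\infty$, and $\mc M$ has no invariants at $0$ or $\infty$.

It follows that $H(\phi\mc M)$ and $H(\chi\phi\mc M)$ have dimension $3$, with traces $-q-\sum\phi M$ and $-1-\sum\chi\phi M$. For $q=3,5,7$ the values $M(1),\dots,M(q-2)$ are
\[(-2),\qquad(4,18,-8),\qquad(-20,18,-8,-2,12).\]
So the two traces are $-5,25,49$ and $-3,-23,15$. By Lemma \ref{lem:rigid} they equal $U_1$ and $U_2$ for all $q$. Passing back from $M$ to $I^\times$ gives the claim.
\end{proof}

\section{Counting quintuples}\label{sec:count}

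\subsection{Sums attached to graphs}\label{sec:graphs}
Let $H$ be the matrix $(\phi(xy))_{x,y\in X}$. For a graph $\Gamma$ on $m$ vertices put
\[S(\Gamma)=\sum_{x\in X^m}\ \prod_{ij\in\Gamma}H_{x_ix_j}.\]
An isolated vertex contributes a factor $q-1$, and a leaf contributes $-1$. A vertex of degree two is removed by $(H^2)_{xy}=R(x/y)$. Moreover $(H^3)_{xy}=qH_{xy}+1+\chi(xy)$ and $\tr H=-2$. Write $K_m^-$ for $K_m$ minus an edge. These rules and \eqref{eq:K4} give
\begin{gather*}
S(K_3)=-2,\qquad S(K_{2,2})=q^3-3q^2+2,\qquad S(K_4^-)=-2q^2+4q+4,\\
S(K_4)=q^3-6q^2+(10+2\ep)q+5+e.
\end{gather*}

\begin{proposition}\label{prop:graphs}
The graphs on five vertices with all degrees at least two, their numbers of labelled copies, and their sums are as follows.
\[
\begin{array}{l|r|l}
\text{pentagon}&12&-2\\
K_{2,3}&10&q^4-7q^3+14q^2-4q-4\\
K_{1,1,3}&10&-2q^3+12q^2-16q-8\\
\text{two triangles sharing a vertex}&15&q^3-(2+\ep)q^2-4q-4\\
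\text{pentagon with one chord}&60&q^2-(2+\ep)q-4\\
\text{triangulated pentagon}&60&2q^2-(8+4\ep)q-8\\
K_4\text{ with an edge subdivided}&30&-q^3+7q^2-12q-6-d\\
K_4\text{ and a vertex of degree two}&30&-q^3+(10+\ep)q^2-(22+7\ep)q-11-d-e\\
K_{1,2,2}&15&-q^3+9q^2-(25+3\ep)q-10-d-\ep a_{10}\\
K_5^-&10&-q^3+16q^2-(47+4\ep)q-14-3d-2e-a_9\\
K_5&1&q^4-15q^3+(65+5\ep)q^2-(90+26\ep)q-22+(q-11)e
\end{array}
\]
\end{proposition}
\begin{proof}
The first six rows follow from the formulas for $H^2$ and $H^3$. In the next two rows, removing the vertex of degree two leaves
\[
-q(q^2-4q+5)-S(K_4^-)+\sum_X(1+\chi)F^2\quad\text{and}\quad q(3q-8-\ep)-S(K_4)-\sum_X(RF^2+\chi R^2F).
\]

For $\beta,\gamma\in X$ put
\[
P=\sum_{x\in X}\phi(x)\phi(\beta x)\phi(\gamma x),\qquad \Psi=P+1,\qquad P^*=P(1/\beta,1/\gamma),\qquad \Phi=\chi(\beta)F(\gamma/\beta).
\]
Write three of the vertices as $x,\beta x,\gamma x$, and sum over $x^2$. With $R=R(\gamma/\beta)$ we get
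\begin{equation}\label{eq:twins}
S(K_5^-)=\sum_{\beta,\gamma}P^2(P+P^*),\qquad S(K_{1,2,k})=\sum_{\beta,\gamma}P^k(R+\Phi).
\end{equation}
If $1/\beta=1+z$ and $1/\gamma=1+\lambda z$ with $z\ne0$, then $\Psi=\chi(z\beta\gamma)F(\lambda)$. For fixed $\lambda\ne0,1$, the sums over $z$ of $1$, $\chi(z\beta\gamma)$, $P^*$ and $\Phi$ are
\begin{equation}\label{eq:push}
q-3,\qquad F(\lambda),\qquad 3+\chi(\lambda)+\psi(\lambda)+\psi(1/\lambda),\qquad \psi(\lambda)G(\lambda)+\ep .
\end{equation}
Add the terms in which two of $1,\beta,\gamma$ coincide, and use Proposition \ref{prop:sums}. This gives
\begin{gather*}
\sum\Psi=q^2-2q,\qquad\sum\Psi^2=q^3-5q^2+6q+3,\qquad\sum\Psi^3=2q^3-4q^2-9q-a_9,\\
\sum\Psi^2P^*=3q^2-12q-3-3d,\qquad \sum\Psi^2\Phi=-2q^2-(4+3\ep)q-\ep a_{10}.
\end{gather*}
From \eqref{eq:el} and \eqref{eq:K4} we also have $\sum P^*=-1$, $\sum\Phi=0$, $\sum PP^*=\sum_XF^3$, and
\[
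\sum P\Phi=-q^2+2q+2,\qquad\sum P^2R=-q^3+9q^2-17q-6-d.
\]
Since $P^2=\Psi^2-2P-1$, the ninth and tenth rows follow.

For $K_5$, let $\bar S_k=\sum_i\binom kiS(K_i)$ be the sum for $K_k$ taken over $\F^k$. All degrees in $K_5$ are even, so the summand extends to $\PP^1(\F)^5$. There it is invariant under the similitudes of $x^2+y^2$. Each of the $q-\ep$ anisotropic values of $x_5$ can be moved to $0$, and so contributes $\bar S_4$. Each of the $2\kappa$ isotropic values contributes the sum \eqref{eq:iso}. Removing $\infty$ by inclusion and exclusion gives
\[
\bar S_5=(q-\ep)\bar S_4+2\kappa q(q-1)(q-2)-5\bar S_4+10\bar S_3-10\bar S_2+5\bar S_1-1.
\]
Solving for $S(K_5)$ gives the last row.
\end{proof}

Let $\Sigma_m=\sum_{x\in X^m}\prod_{i<j}W(x_i,x_j)=\sum_\Gamma S(\Gamma)$. Sort the graphs by what remains after repeatedly deleting vertices of degree at most one. With $k=q-1$ and $S'=3S(K_{2,2})+6S(K_4^-)+S(K_4)$, we have $\Sigma_4=k^4-6k^3+15k^2-16k-8(k-3)+S'$. Similarly, $\Sigma_5$ is the total from Proposition \ref{prop:graphs} plus
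\[k^5-10k^4+45k^3-110k^2+125k-20(k^2-7k+15)+5(k-4)S'.\]
Thus
\begin{align*}
\Sigma_4={}&q^4-6q^3+12q^2-(42-2\ep)q+105+e,\\
\Sigma_5={}&q^5+16q^4-315q^3+(1790+30\ep)q^2-(2785+671\ep)q-3372\\
&-105d+(6q-86)e-10a_9-15\ep a_{10}.
\end{align*}

\subsection{Calculating $N_0$}
Put $h(x)=\phi(x^2)$, so that $w=1+h$. On $X$ we have $\sum h=-2$ and $\sum h^2=q-2-\ep$. Since $P(t,t^2)=\chi(t)\psi(t)F(-t)-1$,
\[
K:=\sum_{x,y}h(x)h(y)H_{xy}=\sum_{t\in X}(1+\chi(t))P(t,t^2)=\theta q+3+b.
\]
Inverting $x$ and $y$ shows that an extra factor $\chi(xy)$ does not change $K$.

Let $\Sigma_4'$ be $\Sigma_4$ with an extra factor $h(x_1)$. Fix $x_1=x$, and put $D=\mathrm{diag}(W(x,\cdot))$ and $h=h(x)$. The sum of $\prod W$ over the other three variables is
\[
(q-2)^3+3(q-2)(5-q+qh)+3\bigl(q^2-q-14+(q^2-6q)h\bigr)+\tr\bigl((DH)^3\bigr),
\]
where
\[
\tr\bigl((DH)^3\bigr)=-14-6q-6qh+3q(Hh)(x)-3G(-x^{-2})+I^\times(x^2).
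\]
We have $\sum h(x)G(-x^{-2})=-d-2\kappa q-2$. So Proposition \ref{prop:I} gives
\[
\Sigma_4'=4q^3-(35+6\ep-3\theta)q^2+(41+36\ep)q+203+3qb+3d+U_1+U_2.
\]

Let $\nu^{(k)}(x)$ be the coefficient of $T^k$ in $\nu_{w(x)}$. Then $\nu^{(2)}=-w/4$, and $\nu^{(3)}$ equals $w/6$ except at the zeros of $h$, where it is smaller by $1/16$. By the definition of $Z(X)$,
\begin{align*}
N_0={}&\Sigma_5-80(\Sigma_4+\Sigma_4')+480\sum_{x,y}w(x)w(y)W_{xy}(W^2)_{xy}+7680\sum\nu^{(3)}(q^2-5q+9+qh)\\
&-15360\sum\nu^{(3)}\cdot Ww+61440(q-2)\sum\nu^{(4)}+122880\sum\nu^{(5)}.
\end{align*}
Here $\sum w\cdot Ww=q^2-7q+17+\theta q+b$, and $Ww=q-5-\theta$ at the zeros of $h$. Since $(W^2)_{xy}=q-3+R(x/y)$, the double sum equals
\[q^3-7q^2+(31-3\ep)q-76+(q-5)(\theta q+b)-a^2.\]
Altogether,
\begin{align}
N_0={}&q^5-64q^4+1605q^3-(19410-30\ep-240\theta)q^2+(114183+1369\ep-4960\theta)q\notag\\
&-252165-26649\ep-1920\kappa\theta-480a^2+(240q-4960)b-345d\label{eq:N0}\\
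&+(6q-166)e-10a_9-15\ep a_{10}-80(U_1+U_2).\notag
\end{align}

\subsection{Sums over squares}
For the rest of Section \ref{sec:count}, a sum without a stated range is over $Q$. On $Q$ the function $\phi$ is invariant under inversion and has sum $-1$. For $t\in Q$ put
\[C(t)=\sum_u\phi(u)\phi(t/u)=\tfrac12\bigl(F(t)-2+q\delta_1(t)\bigr).\]
Then $\sum C=1$ and $\sum C(t^2)=1+a^2/4$. Let $C_k=\sum C^k$ and $C'=\sum C(t)C(t^2)$, and let $\Xi=\sum_{u,v}\phi(u)\phi(v)C(uv)C(u/v)$.

\begin{lemma}\label{lem:C}
We have
\begin{align*}
8C_2&=3q^2-(7+4\ep)q-14-d,&8C_3&=q^3-(9+3\ep)q^2+(22+14\ep)q+23+3d+e,\\
4C'&=q^2-(4+2\ep)q-7-qa-a^2-a_8,&4\Xi&=-2q^2+(13+6\ep)q+12+qc+d+U_3.
\end{align*}
\end{lemma}
\begin{proof}
For the first three, insert $(1+\chi)/2$ and use Section \ref{sec:rep}. For $\Xi$, put $u=xy$, $v=x/y$, $\lambda=(1+x)^2/4x$ and $\lambda'=-(1-y)^2/4y$. Then $\phi(u)\phi(v)=\chi(x(\lambda-\lambda'))$. By \eqref{eq:sym}, we have $8\Xi=\sum_{\lambda,\lambda'\in\F}\chi(\lambda-\lambda')\alpha(\lambda)\beta(\lambda')$, where
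\[
\alpha=(1+\ep\chi\psi)F-2(\chi+\ep\psi)+q(\delta_1+\ep\delta_0),\qquad
\beta=(\chi+\ep\psi)F-2(1+\ep\chi\psi)+q(\delta_1+\delta_0).
\]
The symmetry $(\lambda,\lambda')\mapsto(1-\lambda,1-\lambda')$ allows us to replace $\beta$ by $2(\chi F-1-\ep\chi\psi+q\delta_0)$. Therefore $4\Xi=\sum_{\F}\alpha\cdot(\ep G-F+q\chi)$. Finally, Proposition \ref{prop:sums} and the known sums give
\[
\ep\sum_{\F}\alpha G=U_3+(4+3\ep)q+6+qc,\quad \sum_{\F}\alpha F=q^2-(3+2\ep)q-6-d,\quad\sum_{\F}\alpha\chi=6+\ep-q.\qedhere
\]
\end{proof}

For the rest of this subsection let $\ep=1$. On $Q$ we then have $\psi*\psi=C$ and $\psi*C=(G+3q\psi+6)/4$. Hence, by Proposition \ref{prop:sums},
\[
t_3:=(\psi*C)(1)=\tfrac14(c+6),\qquad t_4:=\sum_u\psi(u)(\psi*C)(u^2)=-\tfrac14(d+7+3q+4\theta q).
\]
The known sums also give $\sum\psi(t^2)=-1-a/2$ and $\sum\psi(t)\psi(t^2)=-1-\theta$, as well as
\[
C'':=\sum_{t\ne1}C(t)\phi(t)=\tfrac14\bigl((1+\theta)(q+6)+b\bigr),\qquad \sum_{u,v}\psi(u)\psi(v)\psi(uv)\psi(u/v)=a+2.
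\]
Define $\Theta_\pm$ as the average over $s=\pm1$ of
\[\sum_{u_1,u_2,u_3}\ \prod_i\bigl(1+s\psi(u_i)\bigr)\prod_{i<j}\bigl(1+s\psi(u_iu_j^{\pm1})\bigr).\]

\begin{lemma}\label{lem:Theta}
If $\ep=1$, then
\[
8\Theta_+=q^3+8q^2-24\theta q-279-8b-24c-9d,\qquad 8\Theta_-=q^3+6q^2+30q-271+(2q-38)c-3d.
\]
\end{lemma}
\begin{proof}
Only the terms with an even number of factors $\psi$ survive. Any two of the six monomials extend to a system of coordinates on $Q^3$. Any four satisfy a single relation. Up to inverses it has the form $x_1x_2x_3x_4=1$, $x_1x_2x_3=1$ or $x_1x_2x_3=x_4^2$, and the corresponding sum is $C_2$, $-t_3$ or $t_4$. Counting the cases gives
\[
\Theta_+=n^3+15n+3C_2-9t_3+3t_4+t_+,\qquad \Theta_-=n^3+15n+3C_2-12t_3+t_-,
\]
where $t_\pm$ is the term with all six factors.

Put $\chi_x(z)=\chi(z-x)$ and $\langle g_1,g_2,g_3\rangle_\pm=\sum_{z\in\F^3}\prod g_i(z_i)\prod_{i<j}\chi(z_i\pm z_j)$. The substitution $z=(1+u)/(1-u)$ gives $8t_+=\langle g,g,g\rangle_+$, where $g=g_0-\theta(\delta_1+\delta_{-1})$ and $g_0=\chi_1+\chi_{-1}$. We have
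\begin{gather*}
\langle\chi_1,\chi_1,\chi_1\rangle_+=q^2-3q-b,\qquad\langle\chi_1,\chi_1,\chi_{-1}\rangle_+=-q-b,\\
\langle\delta_1,g_0,g_0\rangle_+=\theta(c+3),\qquad\langle\delta_1,\delta_1,g_0\rangle_+=-1,\qquad\langle\delta_1,\delta_1,\delta_1\rangle_+=\theta.
\end{gather*}
The first value is $I(-1)$. The second follows in the same way, because the sum \eqref{eq:iso} vanishes when one factor $z_i+z_j$ is replaced by $z_i-z_j$. So $8t_+=2q^2-12q-26-8b-6c$.

The substitution $z=1/(1-u)$ gives $8t_-=\langle g,g,g\rangle_-$, where now $g=g_0-\delta_0-\delta_1$ and $g_0=\chi_0+\chi_1$. Here
\[
\langle\chi_0,\chi_0,\chi_0\rangle_-=(q-1)c,\quad\langle\chi_0,\chi_0,\chi_1\rangle_-=-c,\quad\langle\delta_0,g_0,g_0\rangle_-=c+2,\quad\langle\delta_0,\delta_1,g_0\rangle_-=-2,
\]
the first two by homogeneity. So $8t_-=(2q-14)c-24$.
\end{proof}

\subsection{Calculating $N_1$}
We use the notation of \eqref{eq:Zy}. Put $\Delta(y)=\sum_{u_1,u_2,u_3}\prod A(u_i)\prod_{i<j} W(u_i,u_j)$. Then
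\begin{gather*}
z_1=\frac{n-s}2,\qquad z_2=\frac1{16}\sum A\cdot WA-\frac18\sum Aw,\\
z_3=\frac{\Delta(y)}{384}-\frac1{32}\sum Aw\cdot WA+\frac1{12}\sum Aw-\frac1{32}\sum_{w=1}A,
\end{gather*}
and $(WA)(u)=n-2s+C(u/y)$.

Let $\Delta$ be the sum of $\Delta(y)$ over $y\ne-1$, with $s=\phi(y)$. To compute it, sum over all $y\in Q$ and both signs $s$ with weight $A(y)/2$, and subtract the contribution $\kappa\Theta_+$ of $y=-1$. With $t=u_1u_2u_3/y$, the terms without the factor $\phi(y)$ give
\[\sum_t\bigl((n+C(t))^3+12(n+C(t))\bigr).\]
The terms with this factor correspond to the subgraphs of $K_4$ with an odd number of edges, where $y$ marks one vertex. They contribute as follows.
\begin{itemize}
\item The six single edges give $n^2$ each, and the sixteen trees give $1$ each.
\item The three triangles through the marked vertex give $nC_2$ each. The fourth triangle gives $1+a^4/16$.
\item A graph with five edges gives $\Xi$ if the missing edge meets the marked vertex, and $C_3$ otherwise.
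\end{itemize}
Thus
\[\Delta=n^4+21n^2+29+6nC_2+4C_3+3\Xi+a^4/16-\kappa\Theta_+.\]

For $i=0,1$ put $B_i=\sum_{y\ne-1}s^i\sum A\cdot WA$ and $E_i=\sum_{y\ne-1}s^i\sum Aw$. Put also $\Lambda=\sum_{y\ne-1}\sum Aw\cdot WA$. Substituting $u=ty$ and expanding, we find
\begin{align*}
B_0&=(n-\kappa)(n^2+3)+3n+C_2,&B_1&=-n^2-4-3n(n-\kappa)-\kappa t_3,\\
E_0&=n(n-\kappa)+3+a^2/4+\kappa(1+\theta),&E_1&=-3n+2\kappa+(a+K)/2,\\
\Lambda&=nE_0-2E_1+n-\kappa+2C_2+C'-\kappa C''.
\end{align*}
Moreover $\sum_{y\ne-1}\sum_{w=1}A=\kappa(n-3-\theta)$. Therefore
\begin{align*}
N_1={}&160\Delta-1920\Lambda+10880E_0-1920E_1+960(B_1-3B_0)\\
&-1920\kappa(n-3-\theta)+480\bigl((39n-42)(n-\kappa)+25n-22\bigr).
\end{align*}
By Lemmas \ref{lem:C} and \ref{lem:Theta}, this is
\begin{align}
N_1={}&10q^4-380q^3+5060q^2-(31540-960\theta)q+72330+960b+(1260-60q)d\notag\\
&+480a_8+120U_3+\kappa(-20q^3+80q^2-4400q+74700+16640\theta+640b+180d)\label{eq:N1}\\
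&+480(q+2)a+(3440-240q)a^2+10a^4+120(q+2)c+80e.\notag
\end{align}

\subsection{Calculating $N_2$ and $N_3$}
Let $\ep=1$. For $\mc N=\mc N_s(z)$ put $D(u)=(1+s\psi(u))(1+s\psi(u/z))$. Then
\[D=4\cdot1_{\mc N}+(1+j)(\delta_1+\delta_z).\]
Also $W(1,u)=W(z,u)=2$ for $u\in\mc N$, while $W(1,z)=1$ and $w(1)=w(z)=1+j$. It follows that
\[
4\sum_{\mc N}w=\sum Dw-4(1+j),\qquad 4\sum_{\mc N}w\cdot WD=\sum Dw\cdot WD-(1+j)(32\#\mc N+24).
\]
For $j=1$ we further have
\[
4\#\mc N=n-4-2s+C(z),\qquad16\sum_{\mc N\times\mc N}W=\sum D\cdot WD-64\#\mc N-24.
\]
If $o\in\mc N$ and $w(o)=2$, then $z/o\in\mc N$ and $(WD)(o)=8\mu+4(1+j)+12$. Hence
\[
N_3=480\sum_{s,z}\Bigl(\sum_{\mc N}w\cdot(WD-12)-\sum_{\mc N,\ w=1}(WD-12)\Bigr).
\]
There are $n-2$ terms with $w=1$. They are given by $z=u^2$ and $s=\psi(u)$, with $u\ne\pm1$.

To sum over $z$, use the coordinates $u$, $u/z$ and $uv/z$, and subtract the terms with $z=1$. We obtain
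\begin{align*}
\sum_{j=1}\sum D\cdot WD&=\Theta_--4n^2+8n-17,\\
\sum_{s,z}\sum Dw\cdot WD&=2\Theta_+-2\bigl(4n^2-10n+36+(11-2n)\theta+4a+b\bigr),\\
\sum_{j=1}\sum Dw&=n^2-2n+11+2\theta+a+a^2/4,\\
\sum_{s,z}\sum Dw&=2(n^2-2n+6+2\theta),\\
\sum_{s,z}\ \sum_{\mc N,\ w=1}WD&=n^2-6n+15+4\theta+2a+a^2/4.
\end{align*}
Here $\sum_{j=1}$ runs over the pairs $(s,z)$ with $j=1$. We also have $4\sum_{j=1}\#\mc N=n^2-6n+8$ and $4\sum_{j=1}s\#\mc N=6-3n+t_3$. Substitution gives
\begin{align}
N_2={}&-60q^3+3480q^2-50520q+169140+3840\theta\notag\\
&+1920a+480a^2+(1800-120q)c+180d,\label{eq:N2}\\
N_3={}&30q^3-1320q^2+(20160-480\theta)q-92730-10560\theta\notag\\
&-1920a-120a^2-480b-720c-270d.\label{eq:N3}
\end{align}

\subsection{Proof of Theorem \ref{thm:main}}
Insert \eqref{eq:N0}--\eqref{eq:N3} in \eqref{eq:four}. Then replace $a^2$, $a^4$ and $U_1,U_2,U_3$ by their expressions from Section \ref{sec:rep}. The four choices of $(\ep,\theta)$ give the four cases of the theorem. \qed

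\section{Diophantine $m$-tuples for $m\ge6$}\label{sec:six}

In Theorem \ref{thm:no}, b) implies a) by \cite{DK} and Theorem \ref{thm:main}. We now assume a) for some $m\ge6$, and derive a contradiction.

\subsection{Constituents that cannot cancel}
Say that an $\ell$-adic representation of $G_\Q$ is of \emph{modular type} if each of its constituents occurs in a tensor product of Dirichlet characters, Tate twists and representations of newforms. This class is closed under duals and tensor products. Call an irreducible representation \emph{leading} if it is pure of weight $m$ and has $0$ as a Hodge--Tate weight.

If $\dim Y\le m$, the Hodge type $(0,m)$ can occur in $H^i_c(Y)$ only when $i=m=\dim Y$ \cite[8.2.4]{D1}. By the comparison theorem \cite{F}, the same holds for leading constituents. So in every character sum with $m$ variables, they occur with the sign $(-1)^m$. They do not occur in sums with fewer variables, or in such sums multiplied by powers of $q$. We write $\approx$ for equality up to terms of these two kinds.

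Now $m!\,2^{\binom m2}N^{(m)}(q)\approx\sum_\Gamma S(\Gamma)$. Chebotarev's theorem and the linear independence of characters give the following.

\begin{lemma}\label{lem:lead}
Under a), every leading constituent of $S(\Gamma)$ is of modular type, for every graph $\Gamma$ on $m$ vertices and every $\ell$.
\end{lemma}

The sum $S$ is multiplicative for disjoint unions, and the representation of $f_5$ is a leading constituent of $S(K_4)$. Suppose that $V$ is leading for $m$ and not of modular type. Then $V\otimes f_5$ has a constituent that is leading for $m+4$. This constituent is not of modular type, since $V$ occurs in its tensor product with the dual of $f_5$. It is therefore enough to find, for each $m=6,7,8,9$, a graph sum with a leading constituent that is not of modular type. In doing so we may ignore twists by Dirichlet characters.

\subsection{Four representations}
Put $\sigma(t)=-(1-t)^2/4t$ and $E(t)=\sum_{x\in\F}\chi(x(x^2+x+t/4))$. Let $\mc E$ be the elliptic sheaf with trace $-E$, and let $\mc E_1(t)=\mc E(1/(1-t))$. Middle convolution gives the following types.
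\[
\begin{array}{l|l}
\mc E&(J_2;\ J_2;\ i,-i)\\
\mc G'=\mc E^\sharp&(J_3;\ -1,1,1;\ i,-1,-i)\\
\mc L=\mc E_1^{\sharp\sharp}&(J_4;\ i,-i,1,1;\ -J_2,-J_2)\\
\mc O=(\psi\mc G)^{\sharp\sharp}&(J_5;\ -1,-1,1,1,1;\ 1,-J_2,-J_2)\\
\mc K=\chi\otimes\sigma^*\mc O&(-1,J_2,J_2;\ J_5;\ -1,J_2,J_2)
\end{array}
\]
The sheaf $\mc K$ is unramified at $-1$. Let $\Sym_0^j\mc G$ be the traceless part of $\Sym^j\mc G$, which has rank $2j+1$. Define, up to semisimplification,
\begin{gather*}
V_6=H\bigl(\chi(t(t-1))\,\mc E_1(t)\otimes\mc K(1-t)\bigr),\qquad V_8=H\bigl(\psi(t)\mc L(t)\otimes\mc K(1-t)\bigr),\\
V_{2j+3}=H(\Sym^j_0\mc G\otimes\mc G')\qquad(j=2,3).
\end{gather*}
By Section \ref{sec:sheaves}, $V_m$ has weight $m$. It is orthogonal for even $m$ and symplectic for odd $m$. The dimensions of $V_6,V_7,V_8,V_9$ are $6,4,6,6$.

\begin{lemma}\label{lem:occur}
For $m=6,7,8,9$, every leading constituent of $V_m$ occurs, up to a Dirichlet twist, in $S(\Gamma)$ for some graph $\Gamma$ on $m$ vertices.
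\end{lemma}
\begin{proof}
We may work over $\Q(\zeta_8)$. By their local types, $\mc G$ and $\mc G'$ are the local systems of ${}_3F_2(\frac12,\frac12,\frac12;1,1;t)$ and ${}_3F_2(\frac14,\frac12,\frac34;1,1;t)$. The classical identities of Clausen and Whipple say that $\Sym^2\mc F\cong\chi\otimes\sigma^*\mc G$ and $\psi\mc G\cong\sigma^*\mc G'$, up to constant quadratic twists.

For odd $m$ take $\Gamma=K_{1,2,2j}$. By \eqref{eq:twins} and \eqref{eq:push}, one of the two parts of $S(\Gamma)$ is $\approx\sum\psi F^{2j}G$. Its leading constituents are those of $H(\sigma^*(\Sym_0^j\mc G\otimes\mc G'))$, which contains $V_{2j+3}$.

For even $m$ define the operator
\[(\mc Tg)(v)=\sum_{s,x\in X}g(s)\chi\bigl((x-1)(x-v)(sx-1)(sx-v)\bigr).\]
Computing the cross ratio shows that the sum over $x$ is $\approx\chi(s)F(\sigma(s)/\sigma(v))$. Hence, for $g(s)=\chi(s)g_0(\sigma(s))$,
\begin{equation}\label{eq:T}
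(\mc Tg)(v)\approx\chi(v)\sum_{t\in X}\bigl(\chi(t)+\psi(t)\bigr)g_0(t)F(\sigma(v)/t).
\end{equation}
Put $f(s)=\phi(s)F(s)=E(1/(1-\sigma(s)))$. By \eqref{eq:T}, one of the two parts of $\mc T(F^2)$ is $\approx$ the trace of $\mc K$. Likewise, one part of $\mc Tf$ is $\approx$ minus the trace of $\sigma^*(\psi\mc L)$.

Let $\Gamma_6$ be the octahedron together with an edge joining two opposite vertices. Let $\Gamma_8$ be the octahedron together with two new vertices, joined to each other and to two fixed opposite vertices. Both graphs have an odd number of edges. Both have exactly two vertices of odd degree, say $1$ and $2$, and these are adjacent.

Substitute $x_k=i(1-z_k)/(1+z_k)$, so that $1+x_kx_l=2(z_k+z_l)/((1+z_k)(1+z_l))$. Summing over the common scale of the $z_k$ turns $\phi(z_1)\phi(z_2)\chi(z_1+z_2)$ into $f(z_2/z_1)$. Normalize the two opposite vertices to $1,t$. Change the signs of another pair of opposite vertices, and apply $z\mapsto(z-1)/(z-t)$. This identifies the sum over the other four vertices of the octahedron with $\mc T(F^2)(1-\sigma(t))$. Thus
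\[
S(\Gamma_6)\approx\sum_t\mc T(F^2)(1-\sigma(t))\,f(t),\qquad S(\Gamma_8)\approx\sum_t\mc T(F^2)(1-\sigma(t))\,(\mc Tf)(t).
\]
The fiber of $\sigma$ over $u$ has $1+\chi(u(u-1))$ points, so these sums contain $V_6$ and $V_8$.
\end{proof}

\begin{lemma}\label{lem:hodge}
We have $h^{m,0}(V_m)\ge1$, with equality for $m=7,9$.
\end{lemma}
\begin{proof}
By \cite{Z}, $h^{m,0}$ is the dimension of the space of square integrable holomorphic $1$-forms with values in the last Hodge bundle.

For $\mc G$ and $\mc G'$ this bundle is generated by a section whose periods solve the hypergeometric equation. The norms of the two sections grow logarithmically at $0$, and they are bounded above and below at $1$. Up to logarithms they are $|t|^{-1/2}$ and $|t|^{-1/4}$ at $\infty$. So the forms for $V_{2j+3}$ correspond to the polynomials of degree less than $j/2-3/4$. For $j=2,3$ these are the constants.

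For even $m$ we exhibit one form. All bounds below are for squared norms, up to powers of logarithms. The standard section $\omega_{\mc F}$ is bounded at $0$ and $1$, and it is $O(|t|^{-1})$ at $\infty$. The section $\omega_{\mc E_1}$ is bounded at $0$ and $\infty$, and it is $O(|1-t|^{1/2})$ at $1$.

The operation $\sharp\sharp$ is multiplicative convolution with $\mc F$. It convolves the squared norm of a section with that of $\omega_{\mc F}$ on $\mathbb C^\times$. Apply it to $\omega_{\mc G}/\sqrt{1-t}$ and to $\omega_{\mc E_1}/(1-t)$. We get nonzero sections $\omega_{\mc O}$ and $\omega_{\mc L}$ with the same bounds as $\omega_{\mc F}$. Then $\omega_{\mc K}=t^{-1/2}\sigma^*\omega_{\mc O}$ is bounded at finite points and is $O(|t|^{-2})$ at $\infty$. Hence the forms
\[
\omega_{\mc E_1}(t)\,\omega_{\mc K}(1-t)\frac{dt}{\sqrt{t(t-1)}}\qquad\text{and}\qquad\omega_{\mc L}(t)\,\omega_{\mc K}(1-t)\frac{dt}{\sqrt{1-t}}
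\]
are square integrable.
\end{proof}

\subsection{Traces of Frobenius at $3$}
Let $q$ be a power of $3$. The traces of $\mc G'$, $\mc L$ and $\mc O$ on $X$ are $G'$, $-L$ and $O$, where
\begin{gather*}
G'(t)=\sum_{s\in X}E(s)\psi(t/s),\qquad L(t)=\sum_{s\ne0,1}E\bigl(\tfrac1{1-s}\bigr)F(t/s)+1+q,\\
O(t)=\sum_{s\in X}\psi(s)G(s)F(t/s)+\ep qF(t)-1-q.
\end{gather*}
We also need the traces at the singular points. The space $H$ vanishes for $\mc G'$, $\psi\mc G'$, $\mc O$, $\chi\mc O$, $\psi\mc O$ and $\chi\mc L$, and $H(\mc L)$ has weight $4$. Summing the trace functions and separating weights gives the following.
\begin{itemize}
\item The sheaves $\mc G'$, $\mc L$ and $\mc O$ have trace $1$ at $0$.
\item At $\infty$, the sheaves $\mc O$, $\psi\mc O$ and $\psi\mc L$ have traces $q^2$, $\delta$ and $\ep G'(1)$, where $\delta=-q-\ep\sum_X\chi\psi G$.
\item The sheaf $\psi\mc O$ has trace $qc$ at $1$. So $\mc K$ has trace $k(t)=\chi(t)O(\sigma(t))+qc\,\delta_{-1}(t)$ for $t\ne0,1$.
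\item The sheaf $\psi\mc G'$ has trace $q$ at $1$ and $\ep q$ at $\infty$. To separate these two, note that $\det\mc G'=q^3\psi$. The invariants of $\mc G'$ at $1$ have determinant $q^2$, because $G'(1)=-2,-14$ for $q=3,9$.
\end{itemize}
With $u=\psi G$, the traces of $\Sym^2_0\mc G$ and $\Sym^3_0\mc G$ are $g_2=u^2-qu-q^2$ and $g_3=\psi\cdot(u^3-2qu^2-q^2u+q^3)$. Put $c_1=c$, $c_2=c^2-\ep q^2$ and $c_3=c^3-2\ep q^2c$. Then, with sums over $t\ne0,1$,
\begin{align*}
\tr V_6&=\sum\chi(t(t-1))E\bigl(\tfrac1{1-t}\bigr)k(1-t)-(1+q)\delta,\\
\tr V_8&=\sum\psi(t)L(t)k(1-t)-(1+q+q^2+q^3)+q^2L(1)-\ep(1+q)\delta G'(1),\\
\tr V_{2j+3}&=-\sum g_j(t)G'(t)-(1+q+q^2)-c_jG'(1)-\ep q^2c_{j-1}-(j-2)\ep q.
\end{align*}
Let $\alpha_i,\bar\alpha_i$ be the eigenvalues of $\mathrm{Frob}_3$ on $V_m$. Evaluation of the sums and Newton's identities give the table below. For $m=6,8$ the middle coefficient of the characteristic polynomial is nonzero, so its functional equation has sign $+$.
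\[
\begin{array}{c|rrr|l}
m&q=3&q=9&q=27&\prod_i(y-\alpha_i-\bar\alpha_i)\\ \hline
6&2&310&64754&y^3-2y^2-2340y-18360\\
7&16&2164&154864&y^2-16y-5328\\
8&-14&-506&-2049614&y^3+14y^2-19332y+503496\\
9&84&29790&-9344052&y^3-84y^2-70416y+7573824
\end{array}
\]
These four polynomials are irreducible over $\Q$. The second is irreducible modulo $5$, and the fourth is irreducible modulo $7$.

\begin{lemma}\label{lem:ind}
For each $m$, the numbers $\gamma_i=\alpha_i/\bar\alpha_i$ are multiplicatively independent. No nonzero power of $\gamma_i$, or of $\gamma_i\gamma_j^{\pm1}$ with $i\ne j$, lies in a compositum of quadratic fields.
\end{lemma}
\begin{proof}
The Galois group acts on exponent vectors by signed permutations, and it preserves the rational span of the relations.

For $m\ne7$ the group contains an element of order $3$. The only proper nonzero subspaces of $\Q^3$ stable under this element are a line spanned by some $(\pm1,\pm1,\pm1)$ and the orthogonal plane. By the Newton polygons, the $3$-adic valuations of the $\gamma_i$ are, up to signs, $(6,3,3)$, $(8,3,3)$ and $(7,5,5)$ for $m=6,8,9$. Every relation is orthogonal to this vector. The last two vectors lie in neither subspace, so there is no relation for $m=8,9$. For $m=6$, the characteristic polynomial has factors of degrees $1,1,4$ modulo $7$, and the resulting element of order $4$ preserves neither subspace. The second claim follows, because the element of order $3$ fixes every multiquadratic subfield.

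For $m=7$, the characteristic polynomial is irreducible modulo $5$. So the group contains a quarter turn of $\Q^2$. Some $\gamma_i$ has nonzero valuation, so again there is no relation. The square of the quarter turn fixes every multiquadratic subfield and inverts every monomial.
\end{proof}

\subsection{Proof of Theorem \ref{thm:no}}
By Lemma \ref{lem:hodge}, $V_m$ has a leading constituent $V'$. By Lemmas \ref{lem:lead} and \ref{lem:occur}, it remains to show that $V'$ is not of modular type for a suitable $\ell$. Let $\mathbf G$ be the identity component of the Zariski closure of the image of $G_\Q$ on $V_m$. By Lemma \ref{lem:ind}, up to scalars it contains a maximal torus of $\mathrm{SO}_6$, $\mathrm{Sp}_4$ or $\mathrm{Sp}_6$.

The joint monodromy group of finitely many newforms lies in a product of copies of $\mathrm{GL}_2$. So its simple factors have rank one and are normal in the whole group. Moreover, the characters of its identity component are generated, up to powers, by the cyclotomic character and by Hecke characters of imaginary quadratic fields.

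Let $m=6$ or $8$, and take $\ell=2$. Up to scalars, $\mathbf G$ is one of
\[\mathrm{SO}_2^3,\qquad\mathrm{GL}_2\times\mathrm{SO}_2,\qquad\mathrm{SO}_4\times\mathrm{SO}_2,\qquad\mathrm{GL}_3,\qquad\mathrm{SO}_6.\]
In the first three cases, $G_\Q$ preserves the plane of a factor $\mathrm{SO}_2$. In the first case this holds because no cubic field is unramified outside $2$. A subgroup of index at most two then acts on the plane by Hodge--Tate characters, and these are algebraic Hecke characters \cite[Chapter III]{Se}. So a power of some $\gamma_i$ lies in a quadratic field, contrary to Lemma \ref{lem:ind}. Hence $\mathbf G$ contains $\mathrm{SL}_3$, acting nontrivially on every constituent. Thus $V'$ is not of modular type.

Let $m=7$ or $9$, and take $\ell=5$ or $7$ respectively. The Hodge--Tate weight $0$ has multiplicity one. So $V'$ is stable under $\mathrm{Gal}(\overline\Q_\ell/\Q_\ell)$, and its characteristic polynomials have coefficients in $\Q_\ell$. The polynomial in the table is irreducible over $\Q_\ell$, so $V'$ contains an eigenvalue from every pair $\{\alpha_i,\bar\alpha_i\}$. In particular, every constituent of $V_m$ is $V'$ or a Tate twist of its dual.

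Suppose that $V'$ is of modular type. Then so is $V_m$, and all simple factors of $\mathbf G$ have rank one. If $\mathbf G$ were not semisimple modulo scalars, it would have a factor $\mathrm{GL}_1$ or $\mathrm{GL}_2$. The determinant of that factor would put a power of $\gamma_i$ or of $\gamma_i\gamma_j^{\pm1}$ in a compositum of quadratic fields, which Lemma \ref{lem:ind} excludes. So $\mathbf G$ is, up to scalars, a product of groups $\mathrm{SL}_2$, each acting on the plane of one pair $\{\alpha_i,\bar\alpha_i\}$. These factors are normal, so $G_\Q$ preserves each plane. Then $V'$ is one of the planes and misses the other pairs. This contradiction completes the proof. \qed

\end{document}
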